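\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\At}{\widetilde{\mathbb A}}
\newcommand{\Ta}{\mathbb T_\alpha}
\newcommand{\Tb}{\mathbb T_\beta}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\s}{\mathfrak s}
\newcommand{\rs}{\underline{\mathfrak s}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Xb}{\overline X}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\CFt}{\widetilde{\mathrm{CF}}}
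\newcommand{\PD}{\mathrm{PD}}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof of invariance for the refined sutured Floer complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the filtered chain homotopy type of the Alishahi--Eftekhary complex is an invariant of a balanced sutured manifold and a $\SpinC$ structure. The proof works over the integers and over the uncompleted coefficient ring. A handleslide becomes a linear interpolation between two tori in $(\C^*)^\ell$, and a stabilization becomes a small deformation of a product. No holomorphic polygons and no gluing theorem for connected sums are needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

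\subsection{The setting and the main result}
Heegaard Floer theory \cite{OS} builds a chain complex from a pointed Heegaard diagram, and each version of it rests on a theorem saying that the diagram does not matter. The sutured version of Juh\'asz \cite{Juh} counts disks that avoid the marked points. Alishahi and Eftekhary \cite{AE} refined it by letting disks cross the marked points, and their complex contains the minus theories of closed manifolds, knots and links. In this paper we reprove their invariance theorem.

Let $(X,\tau)$ be a balanced sutured manifold with sutures $\gamma_1,\dots,\gamma_\kappa$, and let $\Xb$ be obtained by filling the sutures. For a component $R$ of $\partial X-\tau$ put $\lambda(R)=\prod_{\gamma_i\subset\partial R}\lambda_i$. Let $\lambda^+$ and $\lambda^-$ be the sums of these monomials over the positive and the negative components. Set
\[
\At=\frac{\Z[\lambda_1,\dots,\lambda_\kappa]}{\langle\lambda(R)\mid R\text{ has positive genus}\rangle},
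\qquad \A=\frac{\At}{\langle\lambda^+-\lambda^-\rangle}.
\]
Both rings are graded by $\mathbb H=H^2(X,\partial X;\Z)$, with $\deg\lambda_i=\PD[\gamma_i]$.

Fix $\s\in\SpinC(\Xb)$ and an $\s$-admissible diagram $H=(\Sigma,\al,\be,\z)$. The complex $\CF(H,\s)$ is the free $\A$-module on the points $\x\in\Ta\cap\Tb$ that represent $\s$, with
\begin{equation}\label{eq:d}
\partial\x=\sum_{\y}\sum_{\substack{\phi\in\pi_2(\x,\y)\\ \mu(\phi)=1}}
\#\widehat{\M}(\phi)\,\lambda(\phi)\,\y,
\qquad \lambda(\phi)=\prod_i\lambda_i^{n_{z_i}(\phi)} .
\end{equation}
For a monomial $\lambda$, the element $\lambda\x$ has degree $\rs(\x)+\deg\lambda\in\SpinC(X,\tau)$. This grading is the filtration of \cite{AE}.

\begin{thm}[Alishahi--Eftekhary]\label{thm:main}
The sutured manifold $(X,\tau)$ has $\s$-admissible diagrams. The complexes of any two of them, with any analytic choices, are chain homotopy equivalent over $\A$, by maps and homotopies that preserve the $\SpinC(X,\tau)$-grading. Hence the filtered $(\A,\mathbb H)$ chain homotopy type of $\CF(X,\tau,\s)$ is an invariant of $(X,\tau,\s)$. For each $\rs\in\SpinC(X,\tau)$ over $\s$, the chain homotopy type of the summand $\CF(X,\tau,\rs)$ is an invariant of $(X,\tau,\rs)$.
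\end{thm}

The signs in \eqref{eq:d} depend on a system of orientations, which \cite{AE} suppress from the statement. These systems are indexed by characters of $H_2(\Xb;\Z)$, and we prove the theorem for each of them.

The proof has three ingredients.
\begin{enumerate}
\item Admissibility is witnessed by finitely many extra marked points. Moves that avoid these points preserve it automatically, and two such sets of points suffice to compare any two diagrams on a surface.
\item We have $\Sym^2(\C-\{0,1\})\cong(\C^*)^2$. In these coordinates the tori before and after a handleslide are graphs of nearly constant functions, and we interpolate linearly. One continuation map then covers isotopies, handleslides and changes of almost complex structure.
\item Regard a divisor as a line bundle with a section. As the torus $E$ in $\Sigma\#E$ is pinched off, the part of $\Sym^{\ell+1}(\Sigma\#E)$ that matters converges \emph{smoothly} to $\Sym^\ell(\Sigma)\times(E-0)$. No bubbles form, and the implicit function theorem gives stabilization invariance.
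\end{enumerate}

\subsection{Earlier work}
The proof in \cite{AE} follows \cite{OS}. It treats handleslides with holomorphic triangles and rectangles. This needs admissibility, $\SpinC$ classes and orientations for polygons, and a count of holomorphic annuli. It refers stabilization to the gluing theorem of \cite[\S10]{OS} (compare \cite[\S12]{Lip}), and it takes the count of boundary degenerations from the neck stretching argument of \cite[\S5]{OSl}. Later work on the finer question of naturality \cite{JTZ,AE2,AM} builds on the same scheme. We use none of these tools and no result of \cite{AE}. We do not address naturality.

The closest precedent is Perutz \cite{Per}, to whom we owe the idea of treating a handleslide as an isotopy of tori. He constructs Hamiltonian isotopies from symplectic sums. His method needs a symplectic class with a positive theta component, and he leaves open the class dual to a marked point divisor, which is the one used here. We give a direct construction instead of quoting his theorem.

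Several other ideas are borrowed. Finger moves and adapted area forms come from \cite[\S\S4--5]{OS}. Seidel and Smith \cite{SS} let the symplectic form vary along a path of tori. The description of symmetric products of punctured spheres by polynomials is classical, and is used in Floer theory in \cite{Aur}. Patching plurisubharmonic functions by a maximum is standard in Stein geometry \cite{CE}. Our signs come from Lie group Spin structures, as in Abouzaid--Manolescu \cite{AM}. The degeneration in (3) is that of limit linear series \cite{EH}, and the Abel--Jacobi map of $E$ already appears in \cite[\S10]{OS}. We have not seen this degeneration used to remove the gluing.

\subsection{Outline}
Section~\ref{sec:back} collects the topological background, and Section~\ref{sec:adm} treats admissibility. In Section~\ref{sec:tame} we construct the isotopies of tori. Section~\ref{sec:complex} defines the complex and proves its invariance under isotopies and handleslides. Section~\ref{sec:stab} treats stabilization and completes the proof.

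\section{Background on sutured diagrams}\label{sec:back}

As in \cite{AE}, the surface $\Sigma$ is closed and connected, and $\al$ and $\be$ each have $\ell\ge2$ curves. (For disconnected $X$ one uses a product of symmetric products, and each step below takes place in one factor.) Given a complex structure $j$ on $\Sigma$, write $M=\Sym^\ell(\Sigma)$ and $I=\Sym^\ell(j)$. Let $V_w\subset M$ be the divisor of tuples containing $w$.

The components of $\Sigma-\al$ and of $\Sigma-\be$ correspond to the negative and the positive components of $\partial X-\tau$, with the same genera. Each contains a point of $\z$. The group $\Pi$ of periodic domains is $H_2(\Xb;\Z)$. A class of disks is identified with its domain, which determines its homology class. The classes between two generators representing $\s$ form an affine space over $\Pi$.

We use the Reidemeister--Singer theorem in the following form \cite[Proposition 2.15]{Juh}, \cite[\S2]{JTZ}. After stabilizations and an isotopy of $X$, any two diagrams of $(X,\tau)$ lie on the same pointed surface and differ by isotopies and handleslides in $\Sigma-\z$.

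Let $\mathcal P(H)$ be the space of paths from $\Ta$ to $\Tb$ in $\Sym^\ell(\Sigma-\z)$. Its components form an affine space over $H_1(X)\cong\mathbb H$. By \cite[Lemma 4.7]{Juh}, $\rs(\x)-\rs(\y)$ is the difference of the components of $\x$ and $\y$. So $\rs$ extends to an affine bijection $\pi_0\mathcal P(H)\to\SpinC(X,\tau)$; if there is no generator, first create one by finger moves. A generator that survives a Heegaard move keeps its $\SpinC$ structure, since its vector field is unchanged up to homology. Deleting from a disk $\phi\in\pi_2(\x,\y)$ small neighborhoods of its intersections with the $V_{z_i}$ gives
\begin{equation}\label{eq:spinc}
\rs(\x)-\rs(\y)=\sum_i n_{z_i}(\phi)\,\PD[\gamma_i].
\end{equation}

\begin{lem}\label{lem:index}
At a generator representing $\s$, every $P\in\Pi$ has $\mu(P)=\langle c_1(\s),P\rangle$. For a component of $\Sigma-\al$ or $\Sigma-\be$ of genus $g$, this number is $2-2g$.
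\end{lem}
\begin{proof}
For a component, the formula $\mu=e+2n_{\x}$ of \cite[Corollary 4.10]{Lip} gives $2-2g$. So does $c_1(\s)$, since the vector field is normal to $\partial\Xb$. Consider the bipartite graph whose vertices are these components and whose edges are the points of $\z$, and let $\z_0$ be a spanning forest. Subtracting components from $P$, we may assume that $P$ vanishes on $\z_0$. Then $P$ is a periodic domain of the balanced diagram $(\Sigma,\al,\be,\z_0)$ that avoids its marked points. For these the formula is \cite[Theorem 5.2]{Juh}.
\end{proof}

From now on $\s$ is fixed, and $\mu$ also denotes this functional on $\Pi\otimes\R$.

\section{Admissible Heegaard diagrams}\label{sec:adm}

\subsection{Witness sets}
A diagram is \emph{$\s$-admissible} if no nonzero $P\ge0$ in $\Pi$ has $\mu(P)=0$ and $\lambda(P)\ne0$ in $\At$. By Lemma~\ref{lem:index}, this is the definition of \cite{AE}.

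Let $W$ be a finite set with $\z\subset W\subset\Sigma-\al-\be$. Call a class, or a real periodic domain, \emph{relevant} if
\begin{itemize}
\item $n_w\ge0$ for all $w\in W$, and
\item each component of $\Sigma-\al$ or $\Sigma-\be$ of positive genus contains a point $z\in\z$ with $n_z=0$.
\end{itemize}
For a class $\phi$, the second condition says that $\lambda(\phi)\neq0$ in $\At$.

\begin{defn}
The set $W$ is a \emph{witness set} if $(n_w)_{w\in W}$ is injective on $\Pi$, and no nonzero relevant $P\in\Pi$ has $\mu(P)=0$. A \emph{$W$-move} is an isotopy or a handleslide in $\Sigma-W$.
\end{defn}

A diagram is admissible exactly when it has a witness set: take a point in every region. The number $n_w(P)$ is the intersection of $P\in H_2(\Xb)$ with the vertical arc through $w$, so $W$-moves do not change it. Thus \emph{a witness set $W$ remains one after $W$-moves}.

\begin{lem}\label{lem:finite}
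Let $W$ be a witness set. In an affine space of classes over $\Pi$, only finitely many relevant classes have a given index.
\end{lem}
\begin{proof}
They are the lattice points of finitely many rational polyhedra, one for each choice of the points where $n_z=0$. An unbounded rational polyhedron contains a ray in an integral direction $P\ne0$. This $P$ would be relevant with $\mu(P)=0$.
\end{proof}

\subsection{Finding and comparing admissible diagrams}

\begin{lem}\label{lem:exist}
Every diagram becomes admissible after an isotopy of $\be$ in $\Sigma-\z$.
\end{lem}
\begin{proof}
Let $C$ be the compact set of unit vectors $P\in\Pi\otimes\R$ that are relevant for $W=\z$ and have $\mu(P)=0$. For a path $\delta$ in $\Sigma-\z$ with ends off the curves, put
\[
n_\delta(P)=n_{\delta(0)}(P)+\delta\cdot\partial_\beta P .
\]
Here $\partial_\beta P$ is the $\be$-part of $\partial P$, and signs are such that $\delta\cdot\partial P=n_{\delta(1)}(P)-n_{\delta(0)}(P)$.

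Suppose that $P\in C$ has $n_\delta(P)\ge0$ for all $\delta$. Iterating loops in both directions shows that $\partial_\beta P$ is null-homologous in $\Sigma$. Hence $P=A+B$, where $A$ and $B$ are combinations of components of $\Sigma-\al$ and of $\Sigma-\be$. Then $n_\delta(P)=n_{\delta(0)}(A)+n_{\delta(1)}(B)$, so $\min A+\min B\ge0$. Moving a multiple of $\Sigma$ from one term to the other, we get $A,B\ge0$. As $P$ is relevant, only planar components occur. Each has index two, so $\mu(P)=0$ forces $P=0$, a contradiction.

By compactness there are finitely many paths $\delta_i$ such that each $P\in C$ has some $n_{\delta_i}(P)<0$. After perturbing them, there is an isotopy $f_t$ fixing $\z$ with $f_t(\delta_i(0))=\delta_i(t)$. Replace $\be$ by $f_1^{-1}(\be)$. The multiplicity of $P$ at $\delta_i(0)$ becomes $n_{\delta_i}(P)$, so no element of $C$ is now nonnegative.
\end{proof}

\begin{lem}\label{lem:connect}
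Let $H$ and $H'$ be admissible diagrams that differ by isotopies and handleslides in $\Sigma-\z$. Choose witness sets $W$ and $W'$ for them with $W\cap W'=\z$. Then some diagram is obtained both from $H$ by $W$-moves and from $H'$ by $W'$-moves.
\end{lem}
\begin{proof}
Up to isotopy in $\Sigma-\z$, a handleslide is determined by an arc, and the arc can be moved off $W$. Postponing the isotopies, we find $W$-moves from $\al$ to $f_1(\al')$, where $f_t$ is an isotopy of $\Sigma$ fixing $\z$. Perturb $f_t$ so that the tracks of the points of $W'-\z$ miss $W$. By isotopy extension, some isotopy $k_t$ fixes $W$ and agrees with $f_t$ on $W'$. Then $k_t^{-1}f_t$ fixes $W'$. So $k_1^{-1}f_1(\al')$ is isotopic to $f_1(\al')$ in $\Sigma-W$, and to $\al'$ in $\Sigma-W'$. Do the same for $\be$.
\end{proof}

\section{Tame tori}\label{sec:tame}

\subsection{K\"ahler forms}
Fix $j$ and a witness set $W$, and let $V=\bigcup_{w\in W}V_w$. We abbreviate plurisubharmonic to psh, and normalize $dd^c\log|\zeta|=\delta_0$. The following smoothing lemma is due to Richberg and Varouchas \cite{Var}. This form of it is \cite[Lemma 5]{Per0}; see also \cite[\S7]{Per}.

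\begin{lem}\label{lem:smooth}
Suppose that a closed $(1,1)$-current on a complex manifold has continuous strictly psh local potentials, which are smooth near a compact set $K$. Then adding one continuous function that vanishes near $K$ makes all the potentials smooth and strictly psh.
\end{lem}

In particular, the product form induced by an area form on $\Sigma$ can be made into a K\"ahler form on $M$ by a change near the diagonal \cite[Corollary 2]{Per0}.

By a \emph{potential} we mean a function $\Phi$ on $M-V$ such that $\Phi+\log|h|$ extends to a continuous strictly psh function, for each local equation $h$ of $V$. If $\nu$ is an area form on $\Sigma$ and $dd^c\varphi=\nu-\sum_{w\in W}\delta_w$, then $\sum_i\varphi(x_i)$ is a potential. Lemma~\ref{lem:smooth} therefore gives smooth potentials, and any two of these differ by a smooth function on $M$.

Let $\K$ be the set of $1$-forms $\theta$ on $M-V$ such that $\theta-d^c\Phi$ extends smoothly to $M$ for a smooth potential $\Phi$, and $d\theta$ tames $I$ on $M$. This set is convex. For a surface $u$ in $M$ with boundary off $V$, Stokes' theorem gives
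\begin{equation}\label{eq:stokes}
\int u^*d\theta=\int_\partial u^*\theta+\sum_{w\in W}n_w(u).
\end{equation}

\begin{defn}
An $\ell$-torus $L\subset M-V$ is \emph{tame} if some $\theta\in\K$ is exact on $L$. A \emph{tame isotopy} is a smooth path of tame tori.
\end{defn}

Along a tame isotopy $L_s$, the forms $\theta_s$ can be chosen smoothly in $s$, with prescribed ends. Indeed, taming is an open condition, so near any $s_0$ we can push $\theta_{s_0}$ forward by an ambient isotopy supported off $V$. We then patch with a partition of unity in $s$.

\begin{lem}\label{lem:exact}
Some $\theta\in\K$ is exact on both $\Ta$ and $\Tb$. In particular, isotopies of the curves in $\Sigma-W$ give tame isotopies.
\end{lem}
\begin{proof}
Take a small area form on $\Sigma$ and add a bump of mass one near each $w\in W$. Since $(n_w)$ is injective on $\Pi$, a small change of the masses gives an area form $\nu$ with $\nu(P)=\sum_w n_w(P)$ for all $P\in\Pi$. As $\Sigma\in\Pi$, we can solve $dd^c\varphi=\nu-\sum_w\delta_w$. Then $\int_{\partial P}d^c\varphi=0$ for all $P\in\Pi$. So the periods of $d^c\varphi$ on the curves are those of a class in $H^1(\Sigma;\R)=H^1(M;\R)$. Smooth $\sum_i\varphi(x_i)$ away from the tori, apply $d^c$, and subtract a closed form on $M$ in that class.
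\end{proof}

\subsection{Handleslides}
We give each Heegaard torus its Lie group Spin structure, that is, the one defined by the product framing.

\begin{lem}\label{lem:slide}
Let $\be'$ be obtained from $\be$ by a handleslide in $\Sigma-W$. For a suitable $j$, and after isotopies of the curves in $\Sigma-W$, there is a tame isotopy $L_s$ from $\Tb$ to $\mathbb T_{\beta'}$ that preserves the Spin structure. It stays in a set $K\subset M-V$ such that each inclusion $L_s\subset K$ is a homotopy equivalence.
\end{lem}
\begin{proof}
\emph{The isotopy.} A monic quadratic is determined by its values at $0$ and $1$. Hence
\[
\xi:\Sym^2(\C-\{0,1\})\longrightarrow(\C^*)^2,\qquad \{x,y\}\longmapsto\big(xy,\,(1-x)(1-y)\big)
\]
is biholomorphic. Let $C_0$, $C_1$, $C_\infty$ be the circles $|x|=r$, $|x-1|=r$, $|x|=1/r$, for small $r$. With $x=re^{ia}$, and $y=1-re^{ib}$ or $y=e^{ib}/r$, we have
\begin{align*}
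\xi&=\big(re^{ia}(1-re^{ib}),\ re^{ib}(1-re^{ia})\big)&&\text{on }C_0\times C_1,\\
\xi&=\big(e^{i(a+b)},\ -r^{-1}e^{ib}(1-re^{ia})(1-re^{-ib})\big)&&\text{on }C_0\times C_\infty .
\end{align*}
Multiply both tori by $\ell-2$ unit circles, and write points of $(\C^*)^\ell$ as $\exp(\rho+i\vartheta)$. The two tori become graphs $\rho=f_0(\vartheta)$ and $\rho=f_1(\vartheta)$ of functions that are $O(r)$-close to constants in $C^1$. Let $L_s$ be the graph of $f_s=(1-s)f_0+sf_1$, and let $\rho_s$ be the corresponding interpolated constant. At both ends $\vartheta$ is $C^1$-close to an affine function of the angles on the circles, so the isotopy preserves the Spin structure.

Fix a cutoff function $\chi$ supported in the unit ball of $\R^\ell$, with $\chi(0)=1$. The map
\[
g_s(\rho,\vartheta)=\big(\rho+\chi(\rho-\rho_s)(f_s(\vartheta)-\rho_s),\ \vartheta\big)
\]
is $O(r)$-close to the identity in $C^1$ and takes $\{\rho=\rho_s\}$ to $L_s$. Fix $r$ so small that every $g_s$ is a diffeomorphism carrying the flat form $dd^c|\rho|^2$ to a taming form.

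Next choose a compact pair of pants $Q\subset\C-\{0,1\}$ and $\ell-2$ compact annuli in $\C^*$, so large that the product $K$ of $\Sym^2(Q)$ with the annuli contains all the sets $\{|\rho-\rho_s|\le2\}$. Let $N\subset\Sigma-W$ be a regular neighborhood of $\be$ together with the arc of the handleslide. It consists of a pair of pants and $\ell-2$ annuli. Choose $j$ so that $N$ is conformally the union of $Q$ and the chosen annuli. Then $K$ is a component of $\Sym^\ell(N)$. Up to isotopy, the handleslide replaces $(C_0,C_1)$ by $(C_0,C_\infty)$.

\emph{Tameness.} The arc does not separate its component of $\Sigma-\be$, so each component of $\Sigma-N$ meets $W$. Let $G$ be the sum of the Green's functions of $\Sigma-N$ with poles at $W$, extended by zero on $N$. Then $\Phi_0=\sum_iG(x_i)$ is psh and nonnegative, vanishes exactly on $\Sym^\ell(N)$, and has the poles of a potential.

Let $U$ be a small neighborhood of $K$, so that $\Phi_0>0$ on $\partial U$. For a smooth potential $\Phi_*$ and small $\e>0$, the function $\Phi_1=(1-\e)\Phi_0+\e\Phi_*$ is a potential with $\max_K\Phi_1<\min_{\partial U}\Phi_1$. Choose $m$ between these two numbers. For small $\e'>0$, the function
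\[
\max\big(\Phi_1,\ m+\e'|\rho-\rho_s|^2\big)
\]
on $U$ equals its first entry near $\partial U$ and its second entry near $K$. Extend it by $\Phi_1$, and smooth it away from $K$ by Lemma~\ref{lem:smooth}. Applying $d^c$ gives $\theta\in\K$ that vanishes along $\{\rho=\rho_s\}$, with $d\theta$ a multiple of the flat form on $K$. Since $g_s$ is supported in $K$, the form $(g_s)_*\theta$ lies in $\K$. It vanishes on $L_s$.
\end{proof}

An isotopy of tori in $M-V$ identifies the path spaces of the two diagrams. For the isotopies of Lemmas~\ref{lem:exact} and~\ref{lem:slide}, this identification respects $\rs$. For isotopies of curves this holds by continuity. For a handleslide it suffices to check one path, because $\rs$ is affine. Take a generator that survives the move, creating one by finger moves of $\al$ if necessary. It keeps its $\SpinC$ structure. It also keeps its component, because it lies in $K$ and $L_s\subset K$ is a homotopy equivalence. The induced map on $\Pi$ preserves each $n_w$, so it is the identity of $H_2(\Xb)$.

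\section{The chain complex and its continuation maps}\label{sec:complex}

\subsection{Floer data and orientations}
A \emph{Floer datum} for $H$ consists of $j$, a witness set $W$, and a generic path $J=(J_t)$ of almost complex structures on $M$. We require that $J_t=I$ near $V$, and that $I$ and all $J_t$ are tamed by one symplectic form vanishing on $\Ta$ and $\Tb$. Such forms exist by Lemma~\ref{lem:exact}. The nearly symmetric paths of \cite[\S3]{OS}, on which \cite{AE} rely for transversality, are Floer data by Lemma~\ref{lem:smooth}. Every strip passes near $\Ta\cap\Tb$, so transversality can be achieved by perturbing $I$ only there.

\begin{lem}\label{lem:bubble}
In a Gromov limit of curves in a relevant class, every component is relevant. Every disk or sphere bubble has index at least two, with equality only if its domain is a planar component of $\Sigma-\al$ or $\Sigma-\be$. The same holds along the tame isotopies of Section~\ref{sec:tame}.
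\end{lem}
\begin{proof}
Each component has $n_w\ge0$ for $w\in W$. This follows from positivity of intersections or, for a sphere inside $V$, from the ampleness of $V_w$. Since the $n_w$ add up, each component is relevant. Transport the bubble along the isotopy if necessary. Its domain is then $\sum b_BB$, a sum over the components $B$ of $\Sigma-\be$, say, with $b_B=n_z\ge0$ for $z\in\z\cap B$. The domain is nonzero because the area is positive. Only planar $B$ occur, so the index is $2\sum b_B$.
\end{proof}

Monotonicity has two uses in Lagrangian Floer theory. It bounds the energy in a given index, and it makes each bubble cost index at least two. For relevant classes, Lemmas~\ref{lem:finite} and~\ref{lem:bubble} supply both. We may therefore use the standard transversality, compactness and gluing theorems for strips, with orientations given by Spin structures \cite{Oh,FOOO,Sei}.

The Lie group Spin structures give one coherent system of orientations. The ratio of two coherent systems is multiplicative under juxtaposition. So, up to changing the signs of generators, every system is obtained from this one by twisting with a character $\oo:\Pi\to\{\pm1\}$, viewed as a local system on the space of paths from $\Ta$ to $\Tb$ in $M$. Fix $\oo$. All our identifications preserve the Spin structures and induce the identity on $\Pi=H_2(\Xb)$, so they carry the twisted system along.

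Let $\CFt(H)$ be the free $\At$-module on the generators representing $\s$, with the operator \eqref{eq:d} summed over relevant classes. The sum is finite, and $\partial$ preserves the grading by \eqref{eq:spinc}. We have $\CF(H,\s)=\CFt(H)\otimes_{\At}\A$. An \emph{equivalence} between such modules is a graded $\At$-linear map that commutes with $\partial$ and has an inverse of the same kind up to graded homotopies $\partial h+h\partial$. This makes sense whether or not $\partial^2=0$.

\subsection{Invariance under isotopies and handleslides}

\begin{prop}\label{prop:cont}
Fix $j$ and $W$. Suppose that the tori of $H$ and $H'$ are joined by tame isotopies $L^0_s$ and $L^1_s$ as in Section~\ref{sec:tame}, possibly constant. Then $\CFt(H)$ and $\CFt(H')$ are equivalent, for any paths $J$ and $J'$.
\end{prop}
\begin{proof}
Make the isotopies constant for $s\notin[0,1]$. Choose a generic family $J_{s,t}$, equal to $I$ near $V$, that equals $J$ for $s\le0$ and $J'$ for $s\ge1$. We consider the solutions of
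\[
u:\R\times[0,1]\to M,\qquad \partial_su+J_{s,t}\,\partial_tu=0,\qquad u(s,0)\in L_s^0,\quad u(s,1)\in L^1_s .
\]

\emph{Energy.} Suppose first that the tori are constant and that one form tames $J$ and $J'$. We choose $J_{s,t}$ tamed by that form, and the energy is controlled by the class of $u$. Once this case is proved, we may assume in general that $J$, $J'$ and $J_{s,t}$ are as close to $I$ as we wish.

In general, take $\theta$ and $\theta'$ for $H$ and $H'$ from Lemma~\ref{lem:exact}. For $i=0,1$, join them by forms $\theta_s^i\in\K$ with $\theta^i_s|_{L_s^i}=dF^i_s$. Put $\theta_{s,t}=(1-t)\theta_s^0+t\theta_s^1$. We may assume that $d\theta_{s,t}$ tames $J_{s,t}$.

Regard $\theta_{s,t}$ as a $1$-form $\Theta$ on $\R\times[0,1]\times(M-V)$, and let $\tilde u$ be the graph of $u$. The derivatives of $\theta_{s,t}$ in $s$ and $t$ are smooth on $M$ and vanish for $s\notin[0,1]$. Hence there are constants $c,C>0$ with
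\[
c\int|du|^2-C\int_{[0,1]^2}|du|\ \le\ \int\tilde u^*d\Theta\ =\ \int_\partial\tilde u^*\Theta+\sum_{w\in W}n_w(u),
\]
where the equality is Stokes' theorem, as in \eqref{eq:stokes}. On the edge $t=i$, the quantity $\theta^i_s(\partial_su)$ differs from $\frac{d}{ds}F^i_s(u(s,i))$ by a bounded function supported in $[0,1]$. So the boundary integral is bounded. By the Cauchy--Schwarz inequality, the energy is bounded in each class.

\emph{Counting.} The classes with given ends form an affine space over $\Pi$, so Lemma~\ref{lem:finite} applies. Define a map by counting solutions of index zero in relevant classes $\phi$, with weight $\lambda(\phi)$. It preserves the grading, by \eqref{eq:spinc} and the last paragraph of Section~\ref{sec:tame}. A bubble in a limit of index one solutions would leave a solution of negative index, and there are none. So only strip breaking occurs, and the map commutes with $\partial$.

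The reversed isotopies give a map in the other direction. An isotopy followed by its reverse contracts to the constant one through tame isotopies. The energy estimate is uniform along this contraction, and as the two halves are pulled apart. Solutions in this one-parameter family have index at least $-1$. So Lemma~\ref{lem:bubble} excludes bubbles from limits of solutions of index $-1$ or $0$. Counting those of index $-1$ gives a graded homotopy from the composite to the identity. The other composite is treated in the same way.
\end{proof}

\begin{prop}\label{prop:j}
Up to equivalence, $\CFt(H)$ does not depend on the Floer datum.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:cont}, we may use a path $J$ that differs from $I$ only near $\Ta\cap\Tb$. One such path serves for any two given witness sets, so the choice of $W$ does not matter.

Let $j_s$ be a smooth path of complex structures. Their symmetric products form a smooth fiber bundle, which we trivialize by the identity near the tori. As $s\to0$, we can choose Floer data $J^s$ for $j_s$ that converge smoothly to such a path $J^0$. For small $s$ they are all tamed by one form vanishing on the tori.

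Consider a Gromov limit of $J^s$-strips in one of the finitely many relevant classes of index one. Its nonconstant strips have index at least one, and its bubbles have index at least two. So it is a single $J^0$-strip, which is regular. The implicit function theorem now gives a sign-preserving bijection of moduli spaces for small $s$. Thus the equivalence class is locally constant on the space of complex structures, which is connected.
\end{proof}

Together with Lemmas~\ref{lem:exact} and~\ref{lem:slide}, these two propositions show that \emph{$W$-moves preserve $\CFt(H)$ up to equivalence}.

\subsection{The square of the differential}
The same isotopies show that $\CF(H,\s)$ is a complex.

\begin{prop}\label{prop:square}
For $\oo=1$, we have $\partial^2=\pm(\lambda^+-\lambda^-)$ on $\CFt(H)$.
\end{prop}
\begin{proof}
Let $B$ be a planar component with $\lambda(B)\ne0$. Let $m(B)$ be the signed number of holomorphic disks in the class $B$ whose boundary passes through a given point of the torus. By Lemma~\ref{lem:bubble}, the usual analysis of index two strips \cite{Oh,FOOO} gives
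\[
\pm\partial^2=\sum_{B\subset\Sigma-\be}m(B)\lambda(B)-\sum_{A\subset\Sigma-\al}m(A)\lambda(A).
\]
The class $B$ cannot split, by the same lemma. Spheres of Chern number one sweep out a set of codimension two, so they miss the given point even in generic one-parameter families. Hence $m(B)$ is unchanged by tame isotopies and by changes of $J$ and $j$.

Suppose that $\Sigma-\be$ is disconnected. Then some curve $\beta_1$ has $B$ on exactly one side. Slide $\beta_1$ over the other boundary circles of $B$, one at a time and avoiding $W$. This turns $B$ into a disk bounded by $\beta_1$. The $I$-holomorphic representatives are now the product of a Riemann map with constants, and they are regular. So $m(B)$ is a universal sign, namely that of a disk with the Lie group structure on its boundary. The same holds for $\al$.

Suppose instead that $\Sigma-\be$ is connected and planar. If some component of $\Sigma-\al$ has positive genus, then $\lambda(B)=\lambda_1\cdots\lambda_\kappa=0$, and there is nothing to count. Otherwise, Euler characteristics show that $\Sigma-\al$ is a single planar component $A$. An orientation-preserving diffeomorphism fixing $W$ then takes $\al$ to $\be$. So $m(A)=m(B)$ and $\lambda^+=\lambda^-$, and both sides of the asserted formula vanish.
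\end{proof}

For general $\oo$, each term $\lambda(B)$ is multiplied by $\oo(B)$. The normalization of orientations in \cite{AE} gives all these terms a common sign. For such systems, $\partial^2=0$ over $\A$.

\section{Stabilization}\label{sec:stab}

Let $E=\C/(\Z+i\Z)$, and let $a$ and $b$ be the horizontal and vertical circles through $c=(1+i)/2$. Choose $p\in\Sigma$ off the curves and off $W$. Let $H'$ be the diagram with curves $\al\cup a$ and $\be\cup b$ on the connected sum of $\Sigma$ and $E$ at $p$ and $0$. Its generators are the points $\x+c$. Its domains are those of $H$, extended over $E$ with constant multiplicity; we write $\phi'$ for the extension of $\phi$. This correspondence preserves $\rs$, $\mu$ and the $n_w$. So $W$ is a witness set for $H'$.

\begin{prop}\label{prop:stab}
For suitable Floer data, $\x\mapsto\x+c$ is an isomorphism from $\CFt(H)$ to $\CFt(H')$.
\end{prop}

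\subsection{A smooth limit of symmetric products}
Let $\Sigma_\e$, for $\e$ in a small disk $\Delta$, be obtained by gluing $\zeta\zeta'=\e$ in local coordinates at $p$ and $0$. Thus $\Sigma_0=\Sigma\cup E$ has one node, and the node is separating. We use a standard fact about such families \cite[Chapter 9]{BLR}, \cite{EH}. The line bundles $\LL$ of degree $\ell+1$ on $\Sigma_\e$, of bidegree $(\ell,1)$ when $\e=0$, form a smooth proper family over $\Delta$ with a Poincar\'e bundle. Its central fiber is $\mathrm{Pic}^\ell(\Sigma)\times E$, where $y\in E$ stands for $\OO_E(y)$. We normalize the Poincar\'e bundle to be trivial along $z_1$.

Fix an effective divisor $Z$, away from the neck and from $z_1$, of large degree on both $\Sigma$ and $E$. The spaces $H^0(\LL(Z))$ and $H^0(\LL(Z)|_Z)$ form vector bundles $\mathcal F_0$ and $\mathcal F_1$. The restriction map $\mathcal F_0\to\mathcal F_1$ has kernel $H^0(\LL)$ and cokernel $H^1(\LL)$.

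Let $Y$ be the bundle of lines in $\mathcal F_0$, so that $Y\to\Delta$ is a proper submersion. Restriction defines a section of $\mathcal F_1\otimes\OO(1)$ over $Y$. Its zero set $\M$ consists of the pairs $(\LL,[\sigma])$ with $0\ne\sigma\in H^0(\LL)$. For $\e\neq0$, the fiber $\M_\e$ is $\Sym^{\ell+1}(\Sigma_\e)$. The central fiber has a holomorphic projection $\pi:\M_0\to E$.

\begin{lem}\label{lem:family}
We have $\pi^{-1}(E-0)=M\times(E-0)$. Near this set, $\M$ is smooth and $\M\to\Delta$ is a submersion.
\end{lem}
\begin{proof}
If $\LL|_E=\OO_E(y)$ with $y\ne0$, then $\LL|_E(-0)$ is a nontrivial bundle of degree zero. It therefore has no cohomology. The sequence
\[
0\longrightarrow\LL|_E(-0)\longrightarrow\LL\longrightarrow\LL|_\Sigma\longrightarrow0
\]
gives $H^*(\LL)=H^*(\LL|_\Sigma)$. So a point of $\pi^{-1}(y)$ is just an effective divisor of degree $\ell$ on $\Sigma$.

Differentiate the defining section at $(\LL,[\sigma])$ along $Y_0$. Varying $\sigma$ gives the image of $\mathcal F_0$ in $\mathcal F_1$. Modulo this image, varying $\LL$ gives the map $H^1(\OO_{\Sigma_0})\to H^1(\LL)$ of multiplication by $\sigma$ \cite[IV.4]{ACGH}. This map is the composite
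\[
H^1(\OO_{\Sigma_0})\longrightarrow H^1(\OO_\Sigma)\longrightarrow H^1(\LL|_\Sigma).
\]
The first arrow is onto. So is the second, because $\sigma:\OO_\Sigma\to\LL|_\Sigma$ has cokernel of finite support. Thus the section is transverse to zero along $Y_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stab}}
Let $\U\subset M\times(E-0)$ be a compact product neighborhood of $\Ta\times a$ and $\Tb\times b$, consisting of tuples of distinct points away from the neck. Such a tuple is a divisor on every $\Sigma_\e$, so $\U\times\Delta\subset\M$.

Choose a Floer datum $J$ for $H$ that is close to $I$ and differs from it only near $\Ta\cap\Tb$. Perturb the complex structure of $\M_0$, inside $\U$ and only in the $M$ direction, so that it equals $J\times i$ near $M\times\{c\}$. Then $\pi$ stays holomorphic. Make the same perturbation in $\M_\e$. A further generic change inside $\U$, tending to zero with $\e$, gives a Floer datum $J^\e$ for $H'$. Fix one of the finitely many relevant classes $\phi'$ of index one.

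\emph{The energy of $J^\e$-strips $u$ in the class $\phi'$ is bounded as $\e\to0$.}
Choose area forms on $\Sigma_\e$ of bounded total area, independent of $\e$ away from the neck. Smooth their product forms outside $\U$. The area of $u$ for the resulting form is the area of its domain, which is bounded. This bounds the energy of the part of $u$ in $\U$.

Trivialize $Y$ smoothly over $\Delta$, extending $\U\times\Delta$. The projective bundle $Y_0$ has a K\"ahler form $\Omega$ whose class is $c_1(\OO(1))$ plus a large multiple of the theta classes of $\mathrm{Pic}^\ell(\Sigma)$ and $E$. It tames $Y_\e$ for small $\e$.

The form $\Omega$ is exact on both tori. Indeed, $\sigma\mapsto\sigma(z_1)$ trivializes $\OO(1)$ on them, and the theta classes vanish on a torus spanned by disjoint curves. As the tori are transverse, there is a $1$-form $\psi$ supported in $\U$ such that $\Omega-d\psi$ vanishes on both.

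Now $\int u^*(\Omega-d\psi)$ depends only on $\phi'$ and $\e$. It is bounded, because by Lemma~\ref{lem:family} the class $\phi'$ is represented by a small displacement of a fixed disk in $M\times\{c\}$. Outside $\U$ the integrand dominates the energy density. Inside $\U$ it is bounded by a multiple of that density. The claim follows.

\emph{The strips converge to $J$-strips in $M\times\{c\}$.}
We apply Gromov compactness in $Y$. Its estimates are local in the target: in $\U$ the strips solve a convergent family of totally real boundary problems, and elsewhere they are holomorphic curves in $Y$. So as $\e\to0$, a subsequence converges to a broken strip with bubbles in $\M_0$.

The map $\pi$ is constant on every component. For spheres, and for disks with boundary on $a$ or $b$, this follows by lifting to $\C$. A strip lifts to a bounded holomorphic function that, after a translation, is real on one edge and imaginary on the other. Its square is real on both edges, hence constant.

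The limit is connected and contains a generator, so it lies in $\pi^{-1}(c)=M\times\{c\}$. There the family is smooth, so the limit has the same $n_w$ as $\phi'$. Its total class is therefore $\phi$, which is relevant of index one. By Lemma~\ref{lem:bubble}, the limit is a single $J$-strip.

\emph{Each $J$-strip deforms uniquely.}
Trivialize $\M$ near $M\times\{c\}$, extending $\U\times\Delta$. Then $J^\e$ converges smoothly to $J\times i$, and the boundary conditions are fixed. The linearized operator at a strip $(u,c)$ is the sum of the surjective operator of $u$ and the invertible operator of the constant strip at $c$. By the implicit function theorem and the previous step,
\[
\widehat\M(\phi')\cong\widehat\M(\phi)\qquad\text{for small }\e\neq0 .
\]
The Spin structures are products, so this bijection preserves signs when the generators $\x+c$ are oriented as products. Since $\lambda(\phi')=\lambda(\phi)$, the differentials agree. \qed

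\subsection{Proof of Theorem~\ref{thm:main}}
Admissible diagrams exist by Lemma~\ref{lem:exist}, and $\CF(H,\s)$ is a complex by Proposition~\ref{prop:square} and the remark after it. Let $H$ and $H'$ be admissible. By Proposition~\ref{prop:j}, we may change Floer data freely. Stabilization preserves admissibility, and it preserves $\CFt$ by Proposition~\ref{prop:stab}. By the Reidemeister--Singer theorem, we may thus assume that $H$ and $H'$ differ by isotopies and handleslides in $\Sigma-\z$.

Lemma~\ref{lem:connect} joins them by $W$-moves followed by $W'$-moves. Each of these induces an equivalence, by Section~\ref{sec:complex}. Tensoring with $\A$ gives a chain homotopy equivalence $\CF(H,\s)\simeq\CF(H',\s)$ whose maps and homotopies preserve the $\SpinC(X,\tau)$-grading. It is therefore a filtered $(\A,\mathbb H)$ equivalence, and it restricts to an equivalence on each summand. \qed

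\end{document}
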